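\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\emp}{\emptyset}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\GEN}{1\text{-}\mathsf{GEN}}
\newcommand{\Dtwo}{\overline{D}_2}

\title{Maximal intersecting families and hyperimmunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dzhafarov and Mummert that there is a computable family of sets whose maximal pairwise intersecting subfamilies all have hyperimmune degree. Each member of our family is defined explicitly from a single Turing machine, and an undominated function is obtained from a maximal subfamily by a direct search. The proof goes through in $\RCA$. A small change in the definition also yields the stronger theorem, due to Cholak, Downey, and Igusa and proved in $\RCA$ by Cintioli, in which the subfamilies compute $1$-generic sets.
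\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One equivalent of the axiom of choice says that each family of sets has a maximal subfamily whose members intersect pairwise. Another says the same for finite intersections. Dzhafarov and Mummert~\cite{DM-2010,DM-2013} brought the countable forms of these statements, $\Dtwo\IP$ and $F\IP$, into reverse mathematics. Their central result~\cite[Theorem~3.13]{DM-2010} is that $\Dtwo\IP$ has a computable instance with only solutions of hyperimmune degree. From this they deduced that $\Dtwo\IP$ is unprovable in $\WKL$ and implies the omitting partial types principle $\OPT$. The purpose of this paper is to give a simpler proof of that result.

We know of three earlier proofs. The original one builds the family in stages, using trap sets, two types of followers, and an analysis of the stages at which the traps may act. Following work of Diamondstone, Downey, Greenberg, and Turetsky~\cite{DDGT-2016} on the $\Delta^0_2$ degrees, Cholak, Downey, and Igusa~\cite{CDI-2017} reached the stronger conclusion that every solution to a certain instance computes a $1$-generic set. Their argument for $F\IP$ is short. For $\Dtwo\IP$ they add a priority system, to ensure that finitely many pairwise intersecting members of the family always share an element. Recently, Cintioli~\cite{Cintioli-2026a} removed the injury from this argument and carried it out in $\RCA$. In that proof, the set attached to a requirement incorporates all earlier requirements not yet met. Common elements are found through projection and nesting lemmas. The solution is then decoded by cases, using a stabilization lemma and the choice of a least index.

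We keep the outline of the last two proofs. Members of the family code sets of strings, a maximal subfamily determines a path, and it contains just those members that are dense along the path (see \cite[Lemma~3.2]{CDI-2017} and \cite[Lemma~5.3]{Cintioli-2026a}). What is new is the choice of sets. We use strings of numbers in place of binary strings, and sets that can be entered from a given string, if at all, by appending \emph{any sufficiently large number}. As in Hechler forcing, finitely many demands of this kind can always be met together. So the requirements need not be coordinated, and the machinery that coordinated them can be dropped. The undominated function is then defined in one line, with no division into cases and no use of genericity.

The proof occupies Section~\ref{S:proof} and relies on none of the results just mentioned. In Section~\ref{S:other} we formalize it in $\RCA$, and show that the same lemma also gives the theorem on $1$-generics.

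\subsection{Notation}

Unless called binary, a \emph{string} is an element of $\om^{<\om}$. We write $\sigma \preceq \tau$ if $\tau$ extends $\sigma$, allowing equality, and $\tau k$ for $\tau$ followed by the number $k$. Fix a computable bijection $\tau \mapsto \#\tau$ from strings to numbers. A set $U$ of strings is \emph{dense} if every string has an extension in $U$, and is \emph{dense along} $f \in \om^\om$ if every initial segment of $f$ has one.

The notation $\Phi_e(m)[s]\conv$ means that the $e$th Turing machine halts on input $m$ within $s$ steps, with output at most $s$. A function $g$ \emph{dominates} $h$ if $h(n) \leq g(n)$ for almost all $n$. A set has \emph{hyperimmune degree} if it computes a function that no computable function dominates. Our reference for second-order arithmetic is Simpson~\cite{Simpson-2009}.

\section{Intersection properties}\label{S:IP}

The following definitions are those of Dzhafarov and Mummert~\cite[Section~3]{DM-2010}.

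\begin{defn}
A \emph{family} is a sequence $A = \langle A_i : i \in \om \rangle$ of subsets of $\om$, identified with the set $\{\langle i,x \rangle : x \in A_i\}$. It is \emph{nontrivial} if some $A_i$ is nonempty. A \emph{subfamily} of $A$ is a family each of whose terms occurs in $A$; order and repetition are unrestricted.
\end{defn}

\begin{defn}
A family has the \emph{$\Dtwo$ intersection property} if any two distinct sets in it meet, and the \emph{$F$ intersection property} if any finite collection of two or more distinct sets in it has a common element. For $P = \Dtwo$ or $P = F$, a subfamily $B$ of $A$ with the $P$ intersection property is \emph{maximal} if no subfamily of $A$ with this property contains all the sets in $B$ and some further set. The principle $P\IP$ asserts that such a $B$ exists whenever $A$ is nontrivial.
\end{defn}

\subsection{The hyperimmunity theorem}\label{S:proof}

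\begin{thm}[Dzhafarov and Mummert~{\cite[Theorem~3.13]{DM-2010}}]\label{T:main}
For some computable nontrivial family $A$, every maximal subfamily of $A$ with the $\Dtwo$ intersection property has hyperimmune degree.
\end{thm}

The idea is to attach to each string $\sigma$ a single set of extensions of $\sigma$. If some of these sets intersect pairwise, the corresponding strings form a chain, and we want the chain given by a maximal subfamily to be infinite. The danger is that it ends at a string $\tau$ above which the sets chosen so far have nothing in common. The next definition rules this out.

\begin{defn}
A set $U$ of strings is a \emph{threshold set} if it is closed under extension and, whenever $\tau$ has an extension in $U$, we have $\tau k \in U$ for all sufficiently large $k$.
\end{defn}

\begin{lem}\label{L:path}
Let $\langle U_e : e \in \om \rangle$ be a uniformly computable sequence of threshold sets, with $U_e$ dense for infinitely many $e$. There is a computable nontrivial family $A$ such that every maximal subfamily of $A$ with the $\Dtwo$ intersection property computes a function $f \in \om^\om$ and a listing $e_0,e_1,\ldots$ of the set $\{e : U_e \text{ is dense along } f\}$.
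\end{lem}

\begin{proof}
\emph{Construction.} For each string $\sigma$, let
\[
C_\sigma = \{\tau \in U_{|\sigma|} : \tau \succeq \sigma\}.
\]
The strings $\sigma$ with $C_\sigma \neq \emp$ form an infinite c.e.\ set. List them computably and without repetition as $\sigma_0,\sigma_1,\ldots$, and put
\[
A_i = \{2i\} \cup \{2\,\#\tau + 1 : \tau \in C_{\sigma_i}\}.
\]
This family is computable and nontrivial. As in~\cite{DM-2010}, the even number serves only to identify the set.

\medskip
\noindent\emph{Verification.} Let $B$ be a maximal subfamily with the $\Dtwo$ intersection property, and let $M$ be the nonempty set of all $\sigma_i$ such that $A_i$ occurs in $B$. By finding the even element of each term of $B$, we can list $M$ computably in $B$. Moreover:
\begin{enumerate}
\item[(a)] $C_\sigma \cap C_\tau \neq \emp$ for all $\sigma,\tau \in M$;
\item[(b)] if $\rho$ is a string and $C_\rho \cap C_\sigma \neq \emp$ for all $\sigma \in M$, then $\rho \in M$.
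\end{enumerate}
Here (a) is the intersection property, and (b) holds by maximality, because such a $\rho$ is some $\sigma_i$ and $A_i$ meets every set in $B$. By (a), $M$ is a chain under $\preceq$, and each $\tau \in M$ has an extension in $U_{|\sigma|}$ for each $\sigma \in M$.

Suppose $M$ is finite, with longest element $\tau$. Since the $U_{|\sigma|}$ are threshold sets, a large enough $k$ puts $\tau k$ in $C_\sigma$ for all $\sigma \in M$. Choose $\rho \succeq \tau k$ with $U_{|\rho|}$ dense. Then $C_\rho$ is nonempty and is contained in $C_\sigma$ for all $\sigma \in M$. So $\rho \in M$ by (b), although $\rho$ is longer than $\tau$.

Thus $M$ is infinite, and $f = \bigcup M$ is a total $B$-computable function. For each $\sigma \in M$, the set $U_{|\sigma|}$ is dense along $f$, since it contains an extension of every $\tau \in M$. Conversely, suppose $U_e$ is dense along $f$. Given $\sigma \in M$, let $n = \max\{e,|\sigma|\}$. Then $(f \res n)k \in C_{f \res e} \cap C_\sigma$ for all large $k$. Hence $f \res e \in M$ by (b). So the lengths of the strings in $M$ give the required listing.
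\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let
\[
U_e = \{\tau : (\exists n < |\tau|)(\forall m \leq n)\ \Phi_e(m)[\tau(n)]\conv\}.
\]
These sets are uniformly computable and closed under extension. If $\tau \notin U_e$ has an extension in $U_e$, the witness $n$ for that extension is at least $|\tau|$. Then $\Phi_e(m)$ converges for all $m \leq |\tau|$, and so $\tau k \in U_e$ for all large $k$. Thus $U_e$ is a threshold set. The last step also shows that $U_e$ is dense whenever $\Phi_e$ is total.

Let $A$ be the family given by Lemma~\ref{L:path}, let $B$ be a maximal subfamily with the $\Dtwo$ intersection property, and obtain $f$ and $e_0,e_1,\ldots$ from $B$. Define
\[
h(n) = \text{the least } k \geq f(n) \text{ such that } (f \res n)k \in U_{e_n}.
\]
Since $U_{e_n}$ is a threshold set dense along $f$, the function $h$ is total, and $h \leq_T B$.

If $\Phi_e$ is total, then $e = e_n$ for some $n$, so the string $(f \res n)\,h(n)$ lies in $U_e$. As $f \leq h$, it follows that $\Phi_e(m)[h(m)]\conv$ for some $m \leq n$, and hence that $\Phi_e(m) \leq h(m)$. So no computable function is everywhere greater than $h$. A function dominating $h$ becomes everywhere greater once a suitable constant is added, so no computable function dominates $h$.
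\end{proof}

\subsection{Further properties of the family}

\begin{rem}\label{R:F}
In Lemma~\ref{L:path}, suppose finitely many nonempty sets $C_\sigma$ intersect pairwise, and let $\tau$ be the longest of the strings $\sigma$. As in the verification, all these sets contain $\tau k$ for large $k$. So the $\Dtwo$ and $F$ intersection properties agree on subfamilies of $A$, and the lemma and the theorem hold for $F$ as well.
\end{rem}

For the family we have built, the conclusion of Theorem~\ref{T:main} cannot be improved.

\begin{prop}\label{P:sharp}
Let $A$ be the family from the proof of Theorem~\ref{T:main}. Every set of hyperimmune degree computes a maximal subfamily of $A$ with the $\Dtwo$ intersection property.
\end{prop}

\begin{proof}
Let $f$ be a function that no computable function dominates, and let $M$ consist of the strings $f \res e$ such that $f$ has an initial segment in $U_e$. If $\Phi_e$ is total then $f \res e \in M$. Otherwise, $f$ would be dominated by the computable function taking $n$ to the least $s$ with $(\forall m \leq n)\ \Phi_e(m)[s]\conv$. So $M$ is infinite, and it is c.e.\ in $f$. For $\sigma \in M$, the set $C_\sigma$ contains all long enough initial segments of $f$. Listing the $A_i$ with $\sigma_i \in M$ therefore gives an $f$-computable subfamily with the $\Dtwo$ intersection property.

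For maximality, suppose $C_\rho$ meets $C_\sigma$ for all $\sigma \in M$, and let $e = |\rho|$. Then $\rho = f \res e$ and $U_e$ is dense along $f$. By the first paragraph of the proof of Theorem~\ref{T:main}, either $f$ has an initial segment in $U_e$ or $\Phi_e$ is total. In both cases $\rho \in M$.
\end{proof}

\section{Relationships with other principles}\label{S:other}

We now recover the consequences of Theorem~\ref{T:main} for reverse mathematics, and then give a second application of Lemma~\ref{L:path}.

\subsection{Omitting partial types}

Two published facts are needed. By Hirschfeldt, Shore, and Slaman~\cite[Theorem~5.7]{HSS-2009}, $\OPT$ is equivalent over $\RCA$ to the statement that for each set $Z$ there is a function that no $Z$-computable function dominates. By iterating the hyperimmune-free basis theorem of Jockusch and Soare~\cite[Theorem~2.4]{JS-1972}, one obtains an $\om$-model of $\WKL$ with no set of hyperimmune degree.

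\begin{cor}[Dzhafarov and Mummert~\cite{DM-2010}]\label{C:OPT}
Each of $\Dtwo\IP$ and $F\IP$ implies $\OPT$ over $\RCA$, and neither is provable in $\WKL$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:main} and Remark~\ref{R:F}, both principles fail in the $\om$-model just mentioned.

For the implications, work in $\RCA$, fix $Z$, and repeat the proofs with $\Phi^Z_e$ in place of $\Phi_e$. The list $\langle \sigma_i \rangle$ exists because an unbounded $\Sigma^0_1$ class has a one-to-one enumeration~\cite[Lemma~II.3.7]{Simpson-2009}, and $A$ exists by $\Delta^0_1$ comprehension. The listing of $M$ and the functions $f$ and $h$ are defined by terminating searches. We use $M$ only as a name for the range of its listing, so it need not exist as a set.

The one step that needs comment is the proof that the strings in $M$ have unbounded length. If their lengths are bounded, they form a finite set $L$ by bounded $\Sigma^0_1$ comprehension~\cite[Theorem~II.3.9]{Simpson-2009}, so $M$ has a longest element $\tau$. For each $e \in L$ there is a $k$ with $\tau k \in U_e$, and $\Sigma^0_1$ bounding gives a common bound for such witnesses. For our sets $U_e$, the condition $\tau k \in U_e$ is preserved when $k$ increases, so the bound itself is a witness for every $e \in L$. The same reasoning formalizes Remark~\ref{R:F}.
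\end{proof}

\subsection{Genericity}

Let $W_0,W_1,\ldots$ list the c.e.\ sets of binary strings, with finite approximations $W_i[s]$. A set $G$ is \emph{$1$-generic} if it has an initial segment in every $W_i$ that is dense along it. The principle $\GEN$ says that for each $Z$ there is a set that is $1$-generic relative to $Z$.

To obtain a $1$-generic, we let the machines in the definition of $U_e$ read $\tau \res m$ instead of $m$. The alternative in the proof below between computing $\emp'$ and computing a generic directly, and the way $\emp'$ is coded, come from Cholak, Downey, and Igusa~\cite[Section~3]{CDI-2017}. Cintioli~\cite{Cintioli-2026b} has shown that some nonuniformity is unavoidable here. The construction in Case~2 is the standard one with bounded searches, as in Jockusch and Posner~\cite{JP-1978}.

\begin{thm}[Cholak, Downey, and Igusa~\cite{CDI-2017}; Cintioli~\cite{Cintioli-2026a}]\label{T:gen}
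For some computable nontrivial family, every maximal subfamily with the $\Dtwo$ intersection property computes a $1$-generic set. Moreover, $\Dtwo\IP$ implies $\GEN$ over $\RCA$.
\end{thm}

\begin{proof}
Identifying strings with their codes, let
\[
V_e = \{\tau : (\exists n < |\tau|)(\forall m \leq n)\ \Phi_e(\tau \res m)[\tau(n)]\conv\}.
\]
A string $\tau \notin V_e$ has an extension in $V_e$ if and only if $\Phi_e(\rho)$ converges for all $\rho \preceq \tau$, and then $\tau k \in V_e$ for all large $k$. So the $V_e$ are uniformly computable threshold sets, and $V_e$ is dense when $\Phi_e$ is total. Apply Lemma~\ref{L:path} to them. Let $B$ be a maximal subfamily of the resulting family, and let $f$ be the function obtained from $B$.

\medskip
\noindent\emph{Case 1: some partial computable $\psi$ satisfies $\psi(f \res n)\conv > f(n)$ for all $n$.}
Take a computable $p$ such that $\Phi_{p(j)}$ is the restriction of $\psi$ to the strings $\tau$ with $j \notin \emp'[|\tau|]$. No initial segment of $f$ lies in $V_{p(j)}$, since $\Phi_{p(j)}(f \res n)[f(n)]\conv$ would give $\psi(f \res n) \leq f(n)$. Hence $V_{p(j)}$ is dense along $f$ exactly when $\Phi_{p(j)}$ converges on every initial segment of $f$, that is, when $j \notin \emp'$. By the lemma, the complement of $\emp'$ is c.e.\ in $B$, so $\emp' \leq_T B$. Now $B$ builds a $1$-generic by finite extensions: at step $i$, pass to an extension in $W_i$ if there is one, and then append~$0$.

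\medskip
\noindent\emph{Case 2: there is no such $\psi$.}
For each string $\tau$, build a binary string $\gamma_\tau$ in $|\tau|$ steps, starting from the empty string. At step $n$, look for the least unused $i \leq n$ such that $W_i[\tau(n)]$ contains an extension of the current string. If there is one, pass to the least such extension and declare $i$ used. In either case, append $0$. Let $G = \bigcup_n \gamma_{f \res n}$, so that $G \leq_T B$.

Suppose $W_i$ is dense along $G$ but contains no initial segment of $G$. Then $i$ is never used in building $G$. Let $\psi(\tau)$ be the least $s$, if any, such that $W_i[s]$ contains an extension of $\gamma_\tau$. This function is partial computable and converges on every $f \res n$. Each index is used at most once, so there is an $N \geq i$ such that no index below $i$ is used at any step $n \geq N$. For these $n$ we have $\psi(f \res n) > f(n)$, or else $i$ would be used at step $n$. Adding a constant to $\psi$ makes this inequality hold for all $n$, contrary to the case hypothesis. So $G$ is $1$-generic.

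\medskip
To argue in $\RCA$, relativize to a set $Z$. The condition $\tau k \in V_e$ is preserved when $k$ increases, so the lemma is formalized as in Corollary~\ref{C:OPT}. In Case~1, $Z'$ exists by $\Delta^0_1$ comprehension. In both cases the generic is built by primitive recursion. Finally, the indices below $i$ that are ever used form a finite set by bounded $\Sigma^0_1$ comprehension, and so $N$ exists by $\Sigma^0_1$ bounding.
\end{proof}

\section{Questions}

To each computable nontrivial family, associate the class of degrees that compute a maximal subfamily with the $\Dtwo$ intersection property. For the family of Theorem~\ref{T:main}, this is the class of hyperimmune degrees, by Proposition~\ref{P:sharp}. For the family of Theorem~\ref{T:gen}, it is the class of degrees bounding a $1$-generic, since a $1$-generic computes a solution to every computable instance~\cite{DDGT-2016}. We have not determined whether other threshold sets give anything in between.

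\begin{quest}
Is there a computable nontrivial family whose associated class lies strictly between these two?
\end{quest}

\begin{thebibliography}{10}

\bibitem{CDI-2017}
P.~Cholak, R.~G. Downey, and G.~Igusa, \emph{Any FIP real computes a 1-generic}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5855--5869. Numbering as in arXiv:1502.03785.

\bibitem{Cintioli-2026a}
P.~Cintioli, \emph{$\mathsf{RCA}_0$ proves the collapse of the intersection principles hierarchy}, preprint, 2026, arXiv:2611.01571.

\bibitem{Cintioli-2026b}
P.~Cintioli, \emph{1-genericity is not Weihrauch reducible to the finite intersection principle}, preprint, 2026, arXiv:2611.01576.

\bibitem{DDGT-2016}
D.~Diamondstone, R.~Downey, N.~Greenberg, and D.~Turetsky, \emph{The finite intersection principle and genericity}, Math. Proc. Cambridge Philos. Soc. \textbf{160} (2016), 279--297.

\bibitem{DM-2010}
D.~D. Dzhafarov and C.~Mummert, \emph{Reverse mathematics and equivalents of the axiom of choice}, preprint, 2010, arXiv:1009.3242.

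\bibitem{DM-2013}
D.~D. Dzhafarov and C.~Mummert, \emph{On the strength of the finite intersection principle}, Israel J. Math. \textbf{196} (2013), 345--361.

\bibitem{HSS-2009}
D.~R. Hirschfeldt, R.~A. Shore, and T.~A. Slaman, \emph{The atomic model theorem and type omitting}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5805--5837.

\bibitem{JP-1978}
C.~G. Jockusch, Jr. and D.~B. Posner, \emph{Double jumps of minimal degrees}, J. Symbolic Logic \textbf{43} (1978), 715--724.

\bibitem{JS-1972}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{Simpson-2009}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, Cambridge, 2009.

\end{thebibliography}

\end{document}
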